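\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Norm}{Norm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[A short proof of asymptotic Fermat]{A short proof of asymptotic Fermat over $\Z_p$-extensions of~$\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

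\begin{abstract}
Freitas, Kraus and Siksek showed that the effective asymptotic Fermat's Last Theorem holds over every layer of the cyclotomic $\Z_p$-extension of $\Q$ when $p\ge5$ is non-Wieferich. We give a direct proof, which needs neither the $S$-unit criterion of Freitas and Siksek nor any comparison of images of inertia. We represent the ideal classes by primes $\fm$ of norm $1$ modulo $4p$. The Frey curve then leads to a level dividing $16\fm^2$, and no elliptic curve with full $2$-torsion has such a conductor.
\end{abstract}

\maketitle

\section{Introduction}

Fix a totally real field $F$. One says that the \textbf{asymptotic Fermat's Last Theorem} holds over $F$ if $x^\ell+y^\ell+z^\ell=0$ has no solution in non-zero elements of $F$ once the prime $\ell$ exceeds some bound $B_F$. One adds the word \textbf{effective} if $B_F$ can be computed. For an odd prime $p$ and $n\ge1$, let $\Q_{n,p}$ be the subfield of degree $p^n$ of $\Q(\zeta_{p^{n+1}})$. These fields are the layers of the cyclotomic $\Z_p$-extension of $\Q$. Our purpose is to simplify the proof of the following result \cite[Theorem 2]{FKS}.

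\begin{theorem}[Freitas, Kraus and Siksek]\label{thm:main}
Let $p\ge5$ be a prime with $2^{p-1}\not\equiv1\pmod{p^2}$, and let $n\ge1$. Then the effective asymptotic Fermat's Last Theorem holds over $\Q_{n,p}$.
\end{theorem}

The proof in \cite{FKS} verifies the hypotheses of the $S$-unit criterion of Freitas and Siksek \cite[Theorem 3]{FS}, and most of the work lies inside that criterion. The later extensions \cite{FKSlocal, Sahoo} use the same criterion or a variant of it. Its proof starts with an argument of Mazur \cite[p.~204]{Serre}, which produces an elliptic curve $E'$ with full $2$-torsion and the same mod $\ell$ representation as the Frey curve. However, $E'$ may have bad reduction at a prime $\fm$ coming from the class group. As explained in \cite[Sections 1.3 and 1.4]{FS}, this calls for a second stage. There one determines the images of inertia at $\fm$ and above $2$, transfers them from the Frey curve to $E'$ after enlarging $\ell$ again, and translates the outcome into an inequality and a congruence modulo $3$ for valuations of $S$-units.

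We show that over $\Q_{n,p}$ the whole second stage can be omitted. Call a non-zero integral ideal \textbf{admissible} if each of its prime factors has norm $\pm1$ modulo $4p$. We may always take $\fm$ to be admissible, and then the conductor of $E'$ already gives a contradiction.

\begin{theorem}\label{thm:16}
Let $p$ and $n$ be as in Theorem~\ref{thm:main}, and let $\fn$ be an admissible ideal of $\Q_{n,p}$. No elliptic curve over $\Q_{n,p}$ with full $2$-torsion has conductor dividing $16\fn$.
\end{theorem}

It follows that each relevant newform, rational or not, is eliminated by a single Hecke eigenvalue. This also gives the effectivity at once.

Our contribution is the choice of $\fm$ and the resulting shortcut through Theorem~\ref{thm:16}. The idea of reading a norm both modulo $4$ and modulo the prime above $p$ is from \cite{FKS}. Over $\Q$, Dieulefait and Soto \cite{DS} used congruence conditions like admissibility to handle primes dividing the coefficients of a Fermat equation. The deep inputs are those of the original proof, namely irreducibility, level lowering, Eichler--Shimura in odd degree, and the following result of \cite{Thorne}.

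\begin{thm}[Thorne]
For all $p$ and $n$, every elliptic curve defined over $\Q_{n,p}$ is modular.
\end{thm}

\section{Levels and conductors}

By a newform we mean a cuspidal Hilbert newform $\ff$ of parallel weight $2$ and trivial character. We write $a_\fr(\ff)$ for its Hecke eigenvalues and $\Q_\ff$ for the field they generate. The newforms of a given level are finite in number, and their eigenvalues can be computed \cite{DV}. We quote two general theorems, neither of which concerns the Fermat equation.

\begin{theorem}[Level lowering]\label{thm:LL}
Let $F$ be a totally real Galois number field. There is an effectively computable constant $C_F\ge5$ with the following property. Let $\ell>C_F$ be prime and let $E/F$ be a modular elliptic curve. Suppose that at each prime above $\ell$ the curve $E$ is semistable and its minimal discriminant has valuation divisible by $\ell$. Let $\calN_\ell$ be obtained from the conductor of $E$ by deleting the multiplicative primes at which the minimal discriminant has valuation divisible by $\ell$. Then $\overline\rho_{E,\ell}\sim\overline\rho_{\ff,\varpi}$ for some newform $\ff$ of level $\calN_\ell$ and some prime $\varpi\mid\ell$ of $\Q_\ff$.
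\end{theorem}

This is the theorem of Fujiwara, Jarvis and Rajaei as stated in \cite[Theorem 7]{FS}. We choose $C_F$ so that $\ell$ is unramified in $F$ and $\overline\rho_{E,\ell}$ is irreducible. The latter is possible by \cite[Theorem 2]{FSirred}, which rests on work of Merel, Momose and David. The next theorem is due to Hida and Blasius; see \cite[Theorem 8(a)]{FS}.

\begin{theorem}[Eichler--Shimura]\label{thm:ES}
Let $F$ be totally real of odd degree. A newform over $F$ of level $\calN$ with $\Q_\ff=\Q$ has the same $L$-function as some elliptic curve over $F$ of conductor $\calN$.
\end{theorem}

From now on $F=\Q_{n,p}$, with $p$ and $n$ as in Theorem~\ref{thm:main}. The prime $p$ is totally ramified in $F$, and we write $\fp$ for the prime above it. The map $x\mapsto x^{p-1}$ on $(\Z/p^{n+1}\Z)^\times$ identifies $\Gal(F/\Q)$ with the cyclic group of classes congruent to $1$ modulo $p$. The Frobenius at $2$ becomes $2^{p-1}$, which is a generator since it is not $1$ modulo $p^2$. Hence $2$ is inert in $F$. Let $v$ be the valuation at $2\calO_F$, so that $v(2)=1$.

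Every elliptic curve over $F$ with full $2$-torsion has a model
\[
E_{t,\lambda}\;:\;y^2=x(x-t)(x-t\lambda),\qquad \Delta=16\,t^6\lambda^2(1-\lambda)^2 .
\]
We need one local computation, of a familiar kind (compare \cite{DK} and \cite[Section 4]{FSsmall}).

\begin{lemma}\label{lem:local}
Suppose $v(1-\lambda)=0$, and let $e$ be the exponent of $2\calO_F$ in the conductor of $E_{t,\lambda}$.
\begin{enumerate}
\item[(i)] If $v(t)=0$, and either $v(\lambda)=0$ or $v(\lambda)\ge5$, then $e\le4$.
\item[(ii)] If $v(\lambda)=1$, then $e\ge5$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $v(\lambda)=0$ then $e\le v(\Delta)=4$. Suppose $v(\lambda)\ge5$. The substitution $x=4X$, $y=8Y+4X$ turns $E_{-1,\lambda}$ into
\[
Y^2+XY=X^3+\tfrac{\lambda}{4}X^2+\tfrac{\lambda}{16}X,
\]
which has multiplicative reduction. Our curve is its twist by $-t$. The twisting character has conductor exponent $s\le v(4t)=2$, so $e=\max(1,2s)\le4$.

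(ii) Multiplying $t$ by a power of $4$, we may assume $v(t)\in\{0,1\}$. The only non-zero coefficients of the model are $a_2=-t(1+\lambda)$ and $a_4=t^2\lambda$. Tate's algorithm \cite[IV.9.4]{Silverman} stops without any change of coordinates, and gives
\[
\begin{array}{c|ccc|ccc}
v(t)&v(a_2)&v(a_4)&v(\Delta)&\text{step}&\text{type}&e\\ \hline
0&0&1&6&4&\mathrm{III}&5\\
1&1&3&12&7&\mathrm{I}_2^*&6
\end{array}
\]
Indeed, in the first row $b_8=-a_4^2$ has valuation $2$, and in the second the polynomial $(a_2/2)X^2+(a_4/8)X$ has distinct roots modulo $2$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:16}}

\begin{proof}[Proof of Theorem~\ref{thm:16}]
Note that $\fn$ is coprime to $2p$. Let $U$ be the group of elements of $F^\times$ that are units at all primes not dividing $\fn$. For $u\in U$ we have
\begin{equation}\label{eqn:norm}
\Norm(u)\equiv\pm1\pmod{4p},\qquad \Norm(u)\equiv u^{p^n}\equiv u\pmod{\fp}.
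\end{equation}
The first holds because $\fn$ is admissible, and the second because $\Gal(F/\Q)$ fixes $\fp$ and acts trivially on $\calO_F/\fp=\F_p$.

Suppose $E:y^2=(x-x_1)(x-x_2)(x-x_3)$ has conductor dividing $16\fn$. Number the roots so that $x_3-x_1$ has the largest valuation among their three differences. The other two valuations are then equal. Put $t=x_2-x_1$, $\lambda=(x_3-x_1)/t$ and $\mu=1-\lambda$, so that $E\cong E_{t,\lambda}$ with $v(\lambda)\ge0$ and $v(\mu)=0$. Away from $2\fn$ the invariant $j=2^8(1-\lambda\mu)^3/(\lambda\mu)^2$ is integral. Thus $\lambda\mu$ is a unit there, and so are the roots $\lambda$, $\mu$ of $X^2-X+\lambda\mu$. That is, $\mu\in U$ and $\lambda\in2^{v(\lambda)}U$.

In particular $\mu=1-\lambda\not\equiv1\pmod\fp$, so \eqref{eqn:norm} forces
\[
\Norm(\mu)\equiv-1\pmod{4p}.
\]
Read modulo $\fp$, this gives $\lambda\equiv2\not\equiv\pm1$, so $\lambda\notin U$ and $v(\lambda)>0$. Read modulo $4$, it gives $v(\lambda)<2$, as otherwise every conjugate of $\mu$ would be $1$ modulo $4$. Hence $v(\lambda)=1$. By Lemma~\ref{lem:local}(ii) the conductor is divisible by $32$, a contradiction.
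\end{proof}

\begin{lemma}\label{lem:class}
Every ideal class of $F$ contains a prime of norm $1$ modulo $4p$.
\end{lemma}

\begin{proof}
Take an integral ideal $\fa$ in the class, coprime to $2p$, and an integer $k>0$ with $k\Norm(\fa)\equiv1\pmod{4p}$. Since $k^{p^n}\equiv k\pmod{4p}$, the ideal $k\fa$ has norm $1$ modulo $4p$. Its narrow ray class modulo $4p$ contains a prime, and any such prime will do.
\end{proof}

The isogeny step in the next proof is well known (see \cite{Katz} and \cite[Lemma 7.5]{SS}); we include the argument.

\begin{lemma}\label{lem:witness}
Let $\fn$ be admissible and let $\ff$ be a newform of level dividing $16\fn$. Then there is a prime $\fr\nmid2\fn$ such that $\Norm(\fr)+1-a_\fr(\ff)\notin4\Z$.
\end{lemma}

\begin{proof}
Suppose not. Then $\Q_\ff=\Q$ by strong multiplicity one. Theorem~\ref{thm:ES} gives a curve $E'$ of conductor dividing $16\fn$ with $4\mid\#E'(\F_\fr)$ for all $\fr\nmid2\fn$. Its $2$-division cubic has a root modulo almost every prime, hence a root in $F$ by Chebotarev's theorem. So we may write $E'$ and a $2$-isogenous curve as
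\[
y^2=x(x^2+\alpha x+\beta),\qquad y^2=x(x^2-2\alpha x+\delta),\qquad \delta=\alpha^2-4\beta .
\]
The two quadratics have discriminants $\delta$ and $16\beta$. By Theorem~\ref{thm:16}, neither $\delta$ nor $\beta$ is a square in $F$. Some automorphism of $F(\sqrt\beta,\sqrt\delta)/F$ therefore negates both square roots, so $\beta$ and $\delta$ are both non-squares modulo infinitely many primes $\fr$. For almost all such $\fr$, the only point of order $2$ in $E'(\F_\fr)$ is $(0,0)$. It is not a double, since $2P=(0,0)$ implies $x(P)^2=\beta$. Thus $\#E'(\F_\fr)\equiv2\pmod4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first define the bound. By Lemma~\ref{lem:class} there is a finite set $\calH$ of admissible primes representing the class group. For each $\fm\in\calH$ and each newform $\ff$ of level dividing $16\fm^2$, choose $\fr\nmid2\fm$ as in Lemma~\ref{lem:witness}. With $q=\Norm(\fr)$, put
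\[
D_{\fm,\ff}=q\prod_{k=0}^{(q+1)/2}\bigl|\Norm_{\Q_\ff/\Q}\bigl(q+1-4k-a_\fr(\ff)\bigr)\bigr|.
\]
This is a positive integer by the choice of $\fr$. Let $B_F$ be the largest of $C_F$, the $\Norm(\fm)$ and the $D_{\fm,\ff}$. It is effectively computable: we find $\calH$ and each $\fr$ by running through the primes of $F$, and the two lemmas guarantee that we stop.

Suppose $a^\ell+b^\ell+c^\ell=0$ with $a,b,c\in F^\times$ and $\ell>B_F$ prime. As in \cite[Section 3]{FS}, scale the solution so that $a\calO_F+b\calO_F+c\calO_F=\fm\in\calH$. Any prime other than $\fm$ then divides at most one of $a$, $b$, $c$, and after a permutation $v(a)=v(c)=0$. Consider the Frey curve
\[
E\;:\;y^2=x(x-a^\ell)(x+b^\ell),\qquad \Delta=16(abc)^{2\ell}.
\]
Away from $2\fm$ the cubic has no triple root in the residue field, so the model is minimal and semistable, and the valuation of $\Delta$ is divisible by $\ell$. At the odd prime $\fm$ the conductor has no wild part, since the $2$-torsion is rational, so its exponent is at most $2$. At $2\calO_F$ the exponent is at most $4$, by Lemma~\ref{lem:local}(i) with $t=a^\ell$, $\lambda=-(b/a)^\ell$ and $1-\lambda=-(c/a)^\ell$. As $\ell$ is coprime to $2\fm$, Thorne's theorem and Theorem~\ref{thm:LL} give $\overline\rho_{E,\ell}\sim\overline\rho_{\ff,\varpi}$ with $\ff$ of level dividing $16\fm^2$.

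Let $\fr$ be the prime chosen for $(\fm,\ff)$, and $q$ its norm. Then $\fr\nmid\ell$, because $q\le B_F$. Comparing traces of Frobenius at $\fr$, we obtain modulo $\varpi$
\[
a_\fr(\ff)\equiv
\begin{cases}
q+1-\#E(\F_\fr)&\text{if $E$ has good reduction at $\fr$},\\
\pm(q+1)&\text{if $E$ has multiplicative reduction at $\fr$}.
\end{cases}
\]
In the first case $\#E(\F_\fr)$ is a multiple of $4$ not exceeding $2q+2$. As $q$ is odd, in both cases the right side equals $q+1-4k$ for an integer $0\le k\le(q+1)/2$. Hence $\ell\mid D_{\fm,\ff}$, which contradicts $\ell>B_F$.
\end{proof}

\begin{remark}
The number $16$ in Theorem~\ref{thm:16} is best possible, since $E_{1,2}$ has conductor $32\calO_F$. The condition $p\ge5$ is needed too. The field $\Q_{1,3}$ contains a unit $\lambda$ for which $1-\lambda$ is also a unit \cite[Remark 3.3]{FKS}, and then $E_{1,\lambda}$ has conductor dividing $16$.
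\end{remark}

\section{A Generalization}

Theorem~\ref{thm:16} allows any number of admissible primes, so the same proof accepts coefficients.

\begin{theorem}\label{thm:coeff}
Let $F=\Q_{n,p}$ be as in Theorem~\ref{thm:main}, and let $A,B,C\in\calO_F$ be such that the ideal $ABC\calO_F$ is admissible. For all primes $\ell$ beyond an effectively computable bound, the equation $Ax^\ell+By^\ell+Cz^\ell=0$ has no solution with $x,y,z\in F^\times$.
\end{theorem}

\begin{proof}
Repeat the proof of Theorem~\ref{thm:main} with $Aa^\ell$, $Bb^\ell$, $Cc^\ell$ in place of $a^\ell$, $b^\ell$, $c^\ell$, taking also $\ell>|\Norm(ABC)|$. The primes dividing $ABC$ are odd, and are treated like $\fm$. The level now divides $16\fn$, where $\fn=(ABC)^2\fm^2$ is admissible, so Lemma~\ref{lem:witness} applies as before.
\end{proof}

For results of this type over $\Q$ see \cite{DS} and \cite[Section 7]{OS}. Other families of coefficients over $\Q_{n,p}$ are treated through $S$-unit criteria in \cite{Sahoo}.

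\begin{example}
Take $p=5$. Since $19\equiv-1$ and $41\equiv1\pmod{20}$, Theorem~\ref{thm:coeff} applies to $x^\ell+19y^\ell+41z^\ell=0$ over $\Q_{n,5}$ for every $n\ge1$.
\end{example}

\begin{thebibliography}{99}

\bibitem{DV} L.\ Demb\'el\'e and J.\ Voight,
\emph{Explicit methods for Hilbert modular forms},
in Elliptic Curves, Hilbert Modular Forms and Galois Deformations, Birkh\"auser, 2013, 135--198.

\bibitem{DK} F.\ Diamond and K.\ Kramer,
\emph{Modularity of a family of elliptic curves},
Mathematical Research Letters \textbf{2} (1995), 299--304.

\bibitem{DS} L.\ Dieulefait and E.\ Soto,
\emph{Solving $ax^p+by^p=cz^p$ with $abc$ containing an arbitrary number of prime factors},
arXiv:1811.05957.

\bibitem{FKS} N.\ Freitas, A.\ Kraus and S.\ Siksek,
\emph{On asymptotic Fermat over $\Z_p$-extensions of $\Q$},
Algebra \& Number Theory \textbf{14} (2020), 2571--2574; arXiv:2003.04029.

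\bibitem{FKSlocal} N.\ Freitas, A.\ Kraus and S.\ Siksek,
\emph{Local criteria for the unit equation and the asymptotic Fermat's Last Theorem},
Proc.\ Natl.\ Acad.\ Sci.\ USA \textbf{118} (2021); arXiv:2012.12666.

\bibitem{FS} N.\ Freitas and S.\ Siksek,
\emph{The asymptotic Fermat's Last Theorem for five-sixths of real quadratic fields},
Compositio Mathematica \textbf{151} (2015), 1395--1415; arXiv:1307.3162.

\bibitem{FSirred} N.\ Freitas and S.\ Siksek,
\emph{Criteria for irreducibility of mod $p$ representations of Frey curves},
Journal de Th\'eorie des Nombres de Bordeaux \textbf{27} (2015), 67--76.

\bibitem{FSsmall} N.\ Freitas and S.\ Siksek,
\emph{Fermat's Last Theorem over some small real quadratic fields},
Algebra \& Number Theory \textbf{9} (2015), 875--895.

\bibitem{Katz} N.\ M.\ Katz,
\emph{Galois properties of torsion points on abelian varieties},
Inventiones Mathematicae \textbf{62} (1981), 481--502.

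\bibitem{OS} E.\ Ozman and S.\ Siksek,
\emph{$S$-unit equations and the asymptotic Fermat conjecture over number fields},
arXiv:2003.11289.

\bibitem{Sahoo} S.\ Sahoo,
\emph{Generalized Fermat equation over cyclotomic $\Z_l$-extensions of totally real fields},
arXiv:2605.20860.

\bibitem{SS} M.\ H.\ \c{S}eng\"un and S.\ Siksek,
\emph{On the asymptotic Fermat's Last Theorem over number fields},
Commentarii Mathematici Helvetici \textbf{93} (2018), 359--375.

\bibitem{Serre} J.-P.\ Serre,
\emph{Sur les repr\'esentations modulaires de degr\'e $2$ de $\Gal(\overline{\Q}/\Q)$},
Duke Mathematical Journal \textbf{54} (1987), 179--230.

\bibitem{Silverman} J.\ H.\ Silverman,
\emph{Advanced Topics in the Arithmetic of Elliptic Curves},
GTM \textbf{151}, Springer, 1994.

\bibitem{Thorne} J.\ Thorne,
\emph{Elliptic curves over $\Q_\infty$ are modular},
Journal of the European Mathematical Society \textbf{21} (2019), 1943--1948.

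\end{thebibliography}
\end{document}
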